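\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cyc}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}

\title{An elementary proof of the cycle formula\\ for absorption probabilities of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk $S_1,S_2,\dots$ in $\R^d$ with an arbitrary step distribution. Bolotin and Zaporozhets expressed the probability that $0\notin\conv(S_1,\dots,S_n)$ through convex hulls of independent points, one for each cycle of a random permutation. Their formula comes from a deterministic identity between partial sums and cycle sums, which they obtained from the theory of valuations on polytopes. We prove this identity, for all configurations, by a short induction: a new step is inserted into the walk at every possible time, and the resulting sum telescopes. The only geometric input is that an interval meeting both closed half-lines contains zero. No hyperplane arrangements, Euler characteristic or extension theorems are needed.
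\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the partial sums $S_k=X_1+\dots+X_k$ of independent random vectors in $\R^d$ with a common law, about which nothing is assumed. This note concerns the non-absorption probabilities
\[
p_n=\PP\bigl[0\notin\conv(S_1,\dots,S_n)\bigr],\qquad n\ge0.
\]
We use the convention $\conv(\varnothing)=\varnothing$, so that $p_0=1$.

For $d=1$ these probabilities are given by the classical identities of Sparre Andersen~\cite{SA54} and Spitzer~\cite{Spitzer56}. For symmetric walks in general position they were computed in all dimensions by Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ17}; another proof is due to Kabluchko and Tarasov~\cite{KT26}. Bolotin and Zaporozhets~\cite{BZa} recently treated arbitrary walks. Our purpose is to give a simpler proof of their results, which we now state.

Given $x_1,\dots,x_n\in\R^d$ and $\sigma\in\Sym_n$, write $\cyc(\sigma)$ for the set of cycles of $\sigma$. The partial sums and the cycle sums of $\sigma$ are
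\[
s_k(\sigma)=x_{\sigma(1)}+\dots+x_{\sigma(k)},\quad 1\le k\le n,
\qquad\quad
s_\gamma=\sum_{i\in\gamma}x_i,\quad\gamma\in\cyc(\sigma).
\]

\begin{theorem}[{\cite[Theorem~1.1]{BZa}}]\label{th:det}
Every sequence $x_1,\dots,x_n\in\R^d$ satisfies
\begin{equation}\label{eq:det}
\sum_{\sigma\in\Sym_n}\ind\bigl\{0\notin\conv(s_1(\sigma),\dots,s_n(\sigma))\bigr\}
=\sum_{\sigma\in\Sym_n}\ind\bigl\{0\notin\conv(s_\gamma:\gamma\in\cyc(\sigma))\bigr\}.
\end{equation}
\end{theorem}

To state the probabilistic result, take independent copies $S^{(1)},S^{(2)},\dots$ of the walk and set
\[
q(k_1,\dots,k_m)=\PP\bigl[0\notin\conv(S^{(1)}_{k_1},\dots,S^{(m)}_{k_m})\bigr].
\]
For $0<t\le1$, denote by $\Pi_t$ a Poisson process with intensity $\nu_t=\sum_{k\ge1}(t^k/k)\,\PP[S_k\in\cdot\,]$. For $t=1$ this means the union of independent Poisson processes, one for each term of the sum.

\begin{theorem}[{\cite[Theorem~1.2]{BZa}}]\label{th:main}
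Whatever the law of $X_1$, we have
\begin{equation}\label{eq:main}
p_n=\sum_{m=1}^n\frac1{m!}\sum_{\substack{k_1,\dots,k_m\ge1\\ k_1+\dots+k_m=n}}\frac{q(k_1,\dots,k_m)}{k_1\cdots k_m},\qquad n\ge1,
\end{equation}
and
\begin{equation}\label{eq:gf}
\sum_{n=0}^\infty p_nt^n=1+\sum_{m=1}^\infty\frac1{m!}\sum_{k_1,\dots,k_m\ge1}\frac{t^{k_1+\dots+k_m}}{k_1\cdots k_m}\,q(k_1,\dots,k_m),\qquad 0\le t<1.
\end{equation}
If $0<t<1$ and $N$ is a time independent of the walk with $\PP[N=n]=(1-t)t^n$, $n\ge0$, then an equivalent form of~\eqref{eq:gf} is
\begin{equation}\label{eq:poisson}
\PP\bigl[0\notin\conv(S_1,\dots,S_N)\bigr]=\PP\bigl[0\notin\conv(\Pi_t)\bigr].
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{BZa}}]\label{th:never}
The numbers $p_n$ converge to $\PP[0\notin\conv\{S_1,S_2,\dots\}]$, and this probability equals $\PP[0\notin\conv(\Pi_1)]$.
\end{theorem}

The difficulty lies in Theorem~\ref{th:det}. In~\cite{BZa} the problem is lifted to $\R^n$, where it becomes a case of an identity for valuations on polytopes. That identity is proved in~\cite{BZb} by means of Volland's extension theorem, inclusion--exclusion over a triangulation of the cube, and M\"obius inversion. The shortest earlier route known to us is indicated in~\cite[Remark~2.3]{BZa}. There one counts the closed Weyl chambers through each point of $\R^n$, and then applies a valuation to the resulting relation between indicator functions. The second step needs additivity over general polytopal subdivisions; for the valuation at hand, this amounts to the existence of the Euler characteristic. Kabluchko~\cite[Section~2]{Kab26} likewise uses the Euler characteristic to count the chambers met by an arbitrary affine subspace, and derives cycle representations for symmetric walks.

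The proof below uses neither the lifting nor any such additivity theorem. We adjoin an arbitrary list of extra points to all the hulls in~\eqref{eq:det}. In this stronger form, the case $n=2$ is a statement about an interval on the line, and it implies the general case by telescoping. This proof is the contribution of the note; its antecedents are described in Remark~\ref{rem:credit}.

Theorem~\ref{th:det} is proved in Section~\ref{sec:det}, and Theorems~\ref{th:main} and~\ref{th:never} in Section~\ref{sec:walks}. Section~\ref{sec:cones}, which these proofs do not use, shows that the same induction also gives Sparre Andersen's identities and the valuation identity itself.

\section{The deterministic identity}\label{sec:det}

For a finite, possibly empty, list $F=(z_1,\dots,z_r)$ of vectors in $\R^d$, let
\[
f(F)=\ind\{0\notin\conv(F)\}.
\]
Lists may have repeated entries, and commas denote concatenation. The value $f(F)$ does not depend on the order of the entries. It is zero exactly when some linear combination of the entries with nonnegative coefficients, not all zero, vanishes.

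\begin{lemma}\label{lem:two}
For every list $F$ and all $a,b\in\R^d$,
\begin{equation}\label{eq:two}
f(F,a,a+b)+f(F,b,a+b)=f(F,a,b)+f(F,a+b).
\end{equation}
\end{lemma}

\begin{proof}
Consider all relations
\begin{equation}\label{eq:relation}
\lambda_1z_1+\dots+\lambda_rz_r+\alpha a+\beta b=0
\end{equation}
whose coefficients are nonnegative and sum to one. The coefficient vectors form a convex set, so the values of $\alpha-\beta$ form an interval $J$, possibly empty. Since
\[
\alpha a+\beta b=(\alpha-\beta)a+\beta(a+b)=(\beta-\alpha)b+\alpha(a+b),
\]
and since multiplying a relation by a positive number preserves it, we have
\begin{align*}
f(F,a,a+b)=0&\iff J\cap[0,\infty)\ne\varnothing, & f(F,a,b)=0&\iff J\ne\varnothing,\\
f(F,b,a+b)=0&\iff J\cap(-\infty,0]\ne\varnothing, & f(F,a+b)=0&\iff 0\in J.
\end{align*}
Thus both sides of~\eqref{eq:two} equal $2$ if $J$ is empty, and both equal $0$ if $0\in J$. In the remaining case the interval $J$ lies strictly on one side of zero, and both sides equal $1$.
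\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
Define
\[
A_F(x_1,\dots,x_n)=\sum_{\sigma\in\Sym_n}f\bigl(F,s_1(\sigma),\dots,s_n(\sigma)\bigr),\qquad
B_F(x_1,\dots,x_n)=\sum_{\sigma\in\Sym_n}f\bigl(F,(s_\gamma)_{\gamma\in\cyc(\sigma)}\bigr).
\]
We prove that $A_F=B_F$ for every list $F$; the empty list gives~\eqref{eq:det}. For $n=1$ both sums equal $f(F,x_1)$. By induction on $n$, it suffices to check that $H=A$ and $H=B$ both satisfy
\begin{equation}\label{eq:rec}
H_F(x_1,\dots,x_n,y)=H_{(F,y)}(x_1,\dots,x_n)+\sum_{i=1}^nH_F(x_1,\dots,x_i+y,\dots,x_n).
\end{equation}

\emph{Cycle sums.} Every permutation of $\{1,\dots,n+1\}$ arises in exactly one way from some $\sigma\in\Sym_n$, either by adding $n+1$ as a fixed point or by inserting it into a cycle immediately after some $i\le n$. The first operation appends $y$ to the list of cycle sums. The second has the same effect on the cycle sums as replacing $x_i$ by $x_i+y$. This proves~\eqref{eq:rec} for $B$.

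\emph{Partial sums.} Fix $\sigma\in\Sym_n$, write $s_k=s_k(\sigma)$ and $s_0=0$, and set
\begin{align*}
I_j&=f(F,\ s_1,\dots,s_j,\ s_j+y,\ s_{j+1}+y,\dots,s_n+y), && 0\le j\le n,\\
M_j&=f(F,\ s_1,\dots,s_{j-1},\ s_j+y,\ s_{j+1}+y,\dots,s_n+y), && 1\le j\le n,\\
G_j&=f(F,\ s_1,\dots,s_j,\ y,\ s_{j+1}+y,\dots,s_n+y), && 0\le j\le n.
\end{align*}
Here $I_j$ belongs to the walk in which $y$ is inserted after the first $j$ steps, and $M_j$ to the walk in which $y$ is merged with the $j$th step. For $1\le j\le n$, apply Lemma~\ref{lem:two} with $a=s_j$, $b=y$ and the list $(F,s_1,\dots,s_{j-1},s_{j+1}+y,\dots,s_n+y)$. It gives
\[
I_j+G_{j-1}=G_j+M_j.
\]
Adding these equalities and using $G_0=I_0$, we get
\begin{equation}\label{eq:insert}
\sum_{j=0}^nI_j=G_n+\sum_{j=1}^nM_j.
\end{equation}
Now sum over $\sigma\in\Sym_n$. Each ordering of the $n+1$ steps occurs once on the left, which therefore becomes $A_F(x_1,\dots,x_n,y)$. The terms $G_n$ add up to $A_{(F,y)}(x_1,\dots,x_n)$. Finally, for each $i$, the terms $M_j$ with $\sigma(j)=i$ add up to $A_F(x_1,\dots,x_i+y,\dots,x_n)$. This proves~\eqref{eq:rec} for $A$.
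\end{proof}

\begin{remark}\label{rem:credit}
The ingredients have a long history. The convexity argument in Lemma~\ref{lem:two} is the one used in~\cite[Section~2]{BZa} to check that meeting a convex set defines a valuation. In the language of hyperplane arrangements, \eqref{eq:rec} corresponds to deletion and restriction~\cite{Zas75} for the hyperplanes $t_{n+1}=t_i$; compare~\cite[Lemma~2.4]{Kab26}. The construction of permutations used for $B$ is that of the Chinese restaurant process~\cite[Section~3.1]{Pitman06}. The idea that Spitzer-type identities follow formally from a relation in two variables goes back to Baxter~\cite{Baxter60} and Rota~\cite{Rota69}. Equation~\eqref{eq:insert} has the shape of the quasi-shuffle product of a word with one letter, and~\eqref{eq:det} that of the Bohnenblust--Spitzer and symmetric sum formulas; see~\cite{EFP13} and~\cite[Section~8]{Hoffman18}. Quasi-shuffles are related to subdivisions of cones in~\cite{GPZ14}. What we add is that the non-absorption indicator itself satisfies~\eqref{eq:two}, so that the induction can be run directly on the given vectors.
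\end{remark}

\begin{remark}\label{rem:several}
The extra list also covers several walks. To replace partial sums by cycle sums in their joint convex hull, treat the walks one at a time and put the points coming from all the others into $F$. This recovers the identity of~\cite[Remark~2.2]{BZa}.
\end{remark}

\section{Random walks: proofs}\label{sec:walks}

As in~\cite{BZa}, we take expectations in~\eqref{eq:det}. We obtain~\eqref{eq:main} first, by a direct count, so the Poissonization of cycle counts used there is not needed.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $f$ is measurable on lists of any fixed length, because its zero set is closed. Substitute $x_i=X_i$ in~\eqref{eq:det}. Each term on the left has expectation $p_n$. On the right, distinct cycles involve disjoint sets of steps, so a permutation with cycle lengths $k_1,\dots,k_m$ contributes $q(k_1,\dots,k_m)$.

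Label the $m$ cycles of a permutation by $1,\dots,m$ in all possible ways, and give each labelling the weight $1/m!$. The number of labelled permutations whose $j$th cycle has length $k_j$ for every $j$ is
\[
\frac{n!}{k_1!\cdots k_m!}\prod_{j=1}^m(k_j-1)!=\frac{n!}{k_1\cdots k_m}.
\]
Dividing by $n!$ gives~\eqref{eq:main}. Multiplying~\eqref{eq:main} by $t^n$ and summing the nonnegative terms gives~\eqref{eq:gf}.

For $0<t<1$ the measure $\nu_t$ has finite mass $h=-\log(1-t)$. Hence $\Pi_t$ can be realized as a Poisson$(h)$ number of independent points with law $\nu_t/h$; see~\cite[Chapter~3]{LP17}. Consequently,
\[
\PP\bigl[0\notin\conv(\Pi_t)\bigr]=e^{-h}\Bigl(1+\sum_{m=1}^\infty\frac1{m!}\int f(z_1,\dots,z_m)\,\nu_t(dz_1)\cdots\nu_t(dz_m)\Bigr).
\]
By the definition of $\nu_t$, the bracket is the right-hand side of~\eqref{eq:gf}. Since $e^{-h}=1-t$ and the left-hand side of~\eqref{eq:poisson} is $(1-t)\sum_np_nt^n$, identity~\eqref{eq:poisson} is just~\eqref{eq:gf} multiplied by $1-t$.
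\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:never}]
We include the limiting argument of~\cite{BZa} for completeness. A convex combination involves finitely many points, so $p_n$ decreases to $\PP[0\notin\conv\{S_1,S_2,\dots\}]$. The left-hand side of~\eqref{eq:poisson} is an Abel mean of $(p_n)$ and has the same limit as $t\uparrow1$.

Attach to each point of $\Pi_1$ an independent mark $U$, uniform on $(0,1)$, and keep a point of the $k$th component if $U<t^k$. The points kept form a copy of $\Pi_t$. These copies increase with $t$ and exhaust $\Pi_1$. Therefore the right-hand side of~\eqref{eq:poisson} tends to $\PP[0\notin\conv(\Pi_1)]$.
\end{proof}

\section{Cones and valuations}\label{sec:cones}

The induction in Section~\ref{sec:det} uses only two properties of $f$: it ignores the order of its arguments, and it satisfies~\eqref{eq:two}. Thus $A_F=B_F$ for every real function $f$ with these properties. We give two examples.

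First, let $K\subset\R^d$ be a convex set that is invariant under multiplication by positive numbers. Replacing ``$=0$'' by ``$\in K$'' in~\eqref{eq:relation} proves~\eqref{eq:two} for $f(F)=\ind\{\conv(F)\cap K=\varnothing\}$.

\begin{corollary}[\cite{SA54}]
Let $d=1$, and let $K$ be $(-\infty,0]$ or $(-\infty,0)$. Then, for $0\le t<1$,
\[
1+\sum_{n=1}^\infty t^n\,\PP[S_1\notin K,\dots,S_n\notin K]=\exp\Bigl\{\sum_{k=1}^\infty\frac{t^k}k\,\PP[S_k\notin K]\Bigr\}.
\]
\end{corollary}

\begin{proof}
Repeat the derivation of~\eqref{eq:gf} with this $f$. As the complement of $K$ is convex, $q(k_1,\dots,k_m)$ is replaced by $\prod_j\PP[S_{k_j}\notin K]$, and the series in $m$ becomes the exponential series.
\end{proof}

The second example is the identity from which Theorem~\ref{th:det} was originally deduced. Write $e_1,\dots,e_n$ for the standard basis of $\R^n$, and form $s_k(\sigma)$ and $s_\gamma$ from $x_i=e_i$.

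\begin{corollary}[{\cite[Proposition~4.9]{BZb}, in the form used in~\cite{BZa}}]
Suppose that a real function $\varphi$ on the convex polytopes in $\R^n$ satisfies $\varphi(P)+\varphi(P')=\varphi(P\cup P')+\varphi(P\cap P')$ whenever $P\cup P'$ is convex. Then
\[
\sum_{\sigma\in\Sym_n}\varphi\bigl(\conv(0,s_1(\sigma),\dots,s_n(\sigma))\bigr)=\sum_{\sigma\in\Sym_n}\varphi\Bigl(\sum_{\gamma\in\cyc(\sigma)}[0,s_\gamma]\Bigr).
\]
\end{corollary}

\begin{proof}
Let $\pos(F)$ be the set of nonnegative linear combinations of the entries of $F$. In the proof of Lemma~\ref{lem:two}, replace the right-hand side of~\eqref{eq:relation} by an arbitrary $z\in\R^n$ and drop the condition that the coefficients sum to one. The values of $\alpha-\beta$ still form an interval, which shows that the cones $\pos(F,a,a+b)$ and $\pos(F,b,a+b)$ have union $\pos(F,a,b)$ and intersection $\pos(F,a+b)$. Hence $f(F)=\varphi([0,1]^n\cap\pos(F))$ satisfies~\eqref{eq:two}.

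The cube $[0,1]^n$ cuts the cone $\pos(s_1(\sigma),\dots,s_n(\sigma))$ in the simplex $\conv(0,s_1(\sigma),\dots,s_n(\sigma))$, and the cone $\pos(s_\gamma:\gamma\in\cyc(\sigma))$ in the parallelotope $\sum_\gamma[0,s_\gamma]$. The claim is therefore $A_F=B_F$ for the empty list $F$.
\end{proof}

\end{document}
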